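\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\sh}{\operatorname{sh}}
\newcommand{\sg}{\sigma}
\newcommand{\lm}{\lambda}

\title{\large\bf FOLDED BRAIDS AND UNFAITHFUL\\[2mm] JONES REPRESENTATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
Folding copies of a braid in the Burau kernel into iterated commutators, we show that the Jones representation of $B_n$ given by a Young diagram is unfaithful, at generic parameter, whenever the first row or column holds more than three quarters of the boxes. In particular the Temperley--Lieb representation $(n-k,k)$ is unfaithful for all $n>4k$. The same braids show that the Lawrence--Krammer representation is unfaithful at its Temperley--Lieb specialization for $n\ge9$. They also show that, over any field, a faithful representation of $B_n$ ($n\geq5$) whose generators satisfy a quadratic equation has dimension at least $2^{n/4}$.

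\section{Introduction}

In \cite{Jones}, Jones used the Hecke algebra to attach an irreducible representation $\rho_\lm$ of the braid group $B_n$ to every Young diagram $\lm$ with $n$ boxes. The Jones and HOMFLYPT polynomials of a closed braid are weighted sums of the characters of these representations. Their faithfulness has been an open problem since then; see \cite{BB,BigHecke}.

The diagram $(n-1,1)$ gives the Burau representation. Its kernel was shown to be non-trivial by Moody \cite{Moody} for $n\ge9$, by Long and Paton \cite{LP} for $n\ge6$, and by Bigelow \cite{Big5} for $n=5$. The other hooks give its exterior powers, up to characters, and $\rho_{(2,2)}$ factors through $B_3$. Further kernels are known at special parameters or in small characteristic, as in \cite{CL}. At generic parameter, to my knowledge, no other diagram was known to have a non-central kernel.

The next family, $(n-2,2)$, looks quite different from the hooks. Lawrence \cite{Lawrence} found it in the homology of two-point configuration spaces. It is a quotient of a specialization of the representation which Bigelow \cite{BigLin} and Krammer \cite{Krammer} proved faithful. So it was a natural candidate for a faithful Jones representation.

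We decide the problem for this family, and for every family obtained by lengthening the first row or column of a fixed diagram, once $n$ passes an explicit bound. The idea comes from Stoimenow \cite{Stoimenow}. He builds rational tangles by the folding $w_i=w_{i-1}(a_i)\overline{-w_{i-1}}$. Such a tangle collapses if any one $a_i$ vanishes, which hides it from Vassiliev invariants of small degree, and it is non-trivial otherwise. Stanford \cite{Stanford} had used braid commutators for the same purpose. In section \ref{S2} we fold braids instead of twists. The part of the Vassiliev degree is taken by the number of boxes outside the first row.

\begin{theorem}\label{main}
Let $k\ge1$ and $n>4k$. Then there is a non-abelian free group of pure $n$-braids which acts trivially in $\rho_\lm$ for every $\lm$ whose first row or first column has at least $n-k$ boxes.
\end{theorem}

The parameter is an indeterminate here, so the conclusion persists under every specialization. Taking diagrams with two rows, we obtain

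\begin{corollary}
The representation $\rho_{(n-k,k)}$ is unfaithful for $n>4k$. In particular $\rho_{(n-2,2)}$ is unfaithful for all $n\ge9$.
\end{corollary}

Theorem \ref{main} is proved in section \ref{S3}. As in \cite{Moody,LP,Big5}, braids in the kernel arise as commutators $[u,v]$ for which $u-1$ and $v-1$ annihilate each other. The new point is a count showing that this can be iterated. Bigelow's theorem starts the iteration, and no further computation is needed.

In section \ref{S4} we draw two consequences. The first shows that the two variables of the Lawrence--Krammer representation cannot be reduced to the one of the Hecke algebra.

\begin{theorem}\label{LK}
For $n\ge9$ the Lawrence--Krammer representation of $B_n$, normalized as in \cite{BigLK}, becomes unfaithful under the substitution $t=-q^{-1}$.
\end{theorem}

That representation has dimension $\binom n2$, and the generators satisfy a cubic equation in it. The second consequence is that no quadratic equation allows a faithful representation of comparable size.

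\begin{theorem}\label{dim}
Let $n\ge5$, and let $\rho$ be a faithful representation of $B_n$ over any field. If the minimal polynomial of $\rho(\sg_1)$ has degree at most two, then $\dim\rho\ge2^{\lceil n/4\rceil}$.
\end{theorem}

The method does not reach the diagrams whose first row and column both have at most $3n/4$ boxes. Thus it does not decide whether $B_n$ embeds in the whole Hecke algebra. Section \ref{S5} discusses what remains.

\section{Folded braids}\label{S2}

We write $\sg_1,\dots,\sg_{n-1}$ for the Artin generators, $P_n$ for the pure braid group, and $[u,v]=uvu^{-1}v^{-1}$. We regard $B_m$ as the subgroup of $B_n$ on the first $m$ strands. The shift $\sh$ is the homomorphism $\sg_i\mapsto\sg_{i+1}$.

Put $c_1=1$ and $c_m=\sg_{m-1}\cdots\sg_1$. The braids
\[
x_j=c_{j-1}^{-1}\,\sg_{j-1}^2\,c_{j-1}\qquad(2\le j\le n)
\]
are Artin's pure braid generators $A_{1j}$. They freely generate the kernel $F_n$ of the map $P_n\to P_{n-1}$ deleting the first strand \cite{Birman}. Since $\sh^{m-1}(c_{j-1})\,c_m=c_{j+m-2}$, we have
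\begin{equation}\label{shift}
x_{j+m-1}=c_m^{-1}\,\sh^{m-1}(x_j)\,c_m .
\end{equation}

\begin{proposition}\label{fold}
Choose $g_i\in\langle x_{4i-2},x_{4i-1},x_{4i},x_{4i+1}\rangle$ for $1\le i\le k$, and define
\begin{equation}\label{w}
w_1=g_1,\qquad w_i=w_{i-1}\,g_i\,w_{i-1}^{-1}\,g_i^{-1}.
\end{equation}
Then $w_k\in F_{4k+1}$, and $w_k$ is trivial if and only if some $g_i$ is trivial.
\end{proposition}

\begin{proof}
If $g_i=1$, then $w_i=1$, and so are all later terms. Suppose that no $g_i$ is trivial and, inductively, that $w_{i-1}\ne1$. Then $w_{i-1}$ and $g_i$ are non-trivial elements of the two factors of
\[
F_{4i+1}=F_{4i-3}*\langle x_{4i-2},\dots,x_{4i+1}\rangle .
\]
Hence the word for $w_i$ in (\ref{w}) is reduced in this free product, and $w_i\ne1$.
\end{proof}

The pieces $g_i$ will be copies of one braid, supplied by the next lemma. Its proof is the familiar argument on intersecting normal subgroups; compare \cite{Long}.

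\begin{lemma}\label{seed}
The kernel $K$ of the Burau representation of $B_5$ contains a non-trivial element $g$ of $F_5$.
\end{lemma}

\begin{proof}
By \cite{Big5}, $K\ne1$. At parameter $1$ the unreduced Burau matrices are permutation matrices, so $K\subset P_5$. Their determinants show that the elements of $K$ have exponent sum zero.

Suppose that $K\cap F_5=1$. Both groups are normal in $P_5$, so they commute with each other. In particular $K$ commutes with $x_2=\sg_1^2$. Being normal in $B_5$, it then commutes with all conjugates of $\sg_1^2$, and these generate $P_5$. So $K$ lies in the centre of $P_5$, which is generated by the full twist \cite{Birman}. No non-trivial power of the full twist has exponent sum zero, a contradiction.
\end{proof}

From now on we fix such a word $g=g(x_2,x_3,x_4,x_5)$, and let $w_k$ be given by (\ref{w}) with
\[
g_i=g(x_{4i-2},x_{4i-1},x_{4i},x_{4i+1}).
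\]

\begin{example}
The braid $w_2=[\,g(x_2,\dots,x_5),\,g(x_6,\dots,x_9)\,]$ has nine strands. It will turn out to lie in the kernel of $\rho_{(7,2)}$.
\end{example}

\section{Counting letters}\label{S3}

Let $H_n$ be the quotient of the group algebra of $B_n$ over $R=\mathbb Z[q^{\pm1}]$ by the relations
\[
(\sg_i-1)(\sg_i+q)=0 .
\]
Over $\mathbb Q(q)$ it is semisimple. Its irreducible representations are the $\rho_\lm$, labelled so that $\rho_\lm$ becomes the usual representation of the symmetric group at $q=1$. Each is realized on a free $R$-module, the Specht module. For these and the other standard facts on $H_n$ used below, see \cite{DJ,Mathas}. Other normalizations rescale the generators or transpose the diagrams, which does not affect our statements.

Let $W_n$ be the free $R$-module on the words of length $n$ in the letters $0,1,2,\dots$. The generator $\sg_i$ acts on the two letters in positions $i$ and $i+1$ by
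\[
ab\ \longmapsto\
\begin{cases}
ab&\text{if }a=b,\\
ba&\text{if }a<b,\\
(1-q)\,ab+q\,ba&\text{if }a>b.
\end{cases}
\]
This is the usual action of $H_n$ on tensor space. It preserves the number of occurrences of each letter. The words with $\lm_1$ letters $0$, $\lm_2$ letters $1$, and so on, span the permutation module $M^\lm$. Over $\mathbb Q(q)$ this module contains $\rho_\lm$.

\begin{definition}
The \emph{weight} of a word is its number of non-zero letters. We denote by $D_d(n)$ the group of $n$-braids which fix all words of weight less than $d$, and say that these braids have \emph{depth} at least $d$.
\end{definition}

The words of any given weight span a submodule, so $D_d(n)$ is normal in $B_n$. A subword has no larger weight than the whole word, so $D_d(m)\subset D_d(n)$ for $m\le n$.

The word of weight zero is fixed by all braids. The words of weight one with a given non-zero letter span the unreduced Burau representation. Thus $D_2(n)$ is the Burau kernel, and in particular
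\begin{equation}\label{g2}
g\in D_2(5).
\end{equation}

The next lemma says that depths add, up to a loss of one, for braids having a single strand in common.

\begin{lemma}\label{add}
Let $u\in D_a(m)$ and $v\in D_b(r)$, with $a,b\geq1$, and put $n=m+r-1$. Then
\[
[\,u,\ \sh^{m-1}(v)\,]\in D_{a+b-1}(n).
\]
\end{lemma}

\begin{proof}
Write $v'=\sh^{m-1}(v)$. Call the first $m$ letters of a word its \emph{head} and the last $r$ letters its \emph{tail}. They share exactly one letter. The braid $u$ acts on the head and preserves its weight. The braid $v'$ does the same for the tail.

Let $X\subset W_n$ be the submodule spanned by the words of weight at most $a+b-2$, and let $x\in X$ be a word. If the tail of $x$ has weight less than $b$, then $(v'-1)x=0$. Otherwise $(v'-1)x$ is a combination of words in $X$ whose tails have weight at least $b$. In each of them the first $m-1$ letters have weight at most $a-2$. So the head has weight at most $a-1$, and $u$ fixes the word. In both cases
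\[
(u-1)(v'-1)x=0 .
\]
Exchanging the roles of head and tail gives $(v'-1)(u-1)x=0$. Therefore
\[
uv'-v'u=(u-1)(v'-1)-(v'-1)(u-1)
\]
vanishes on $X$. Since $X$ is invariant under $B_n$, the commutator $[u,v']$ acts on it as the identity.
\end{proof}

\begin{proposition}\label{depth}
For every $k\ge1$ we have $1\ne w_k\in D_{k+1}(4k+1)$.
\end{proposition}

\begin{proof}
Proposition \ref{fold} gives $w_k\ne1$. For the depth we use induction, the case $k=1$ being (\ref{g2}). Let $k>1$ and $m=4k-3$. By (\ref{shift}), $g_k=c_m^{-1}\sh^{m-1}(g)\,c_m$, and so
\[
c_m\,w_k\,c_m^{-1}=[\,c_mw_{k-1}c_m^{-1},\ \sh^{m-1}(g)\,].
\]
Here $c_m\in B_m$ and $w_{k-1}\in D_k(m)$, so the first entry lies in $D_k(m)$. Lemma \ref{add}, with $a=k$, $b=2$ and $r=5$, puts the commutator in $D_{k+1}(4k+1)$. As this subgroup is normal, it also contains $w_k$.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Let $N=D_{k+1}(n)\cap F_n$. This is a normal subgroup of the non-abelian free group $F_n$, and it contains $w_k\neq1$. So $N$ is itself free and non-abelian.

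If $\lm_1\ge n-k$, the words spanning $M^\lm$ have weight $n-\lm_1\le k$. Hence $D_{k+1}(n)$ acts trivially on $M^\lm$, and so in $\rho_\lm$.

For long columns, use the ring automorphism $\varphi$ of $H_n$ given by
\[
q\mapsto q^{-1},\qquad \sg_i\mapsto-q^{-1}\sg_i .
\]
At $q=1$ it is the twist by the sign character, so it exchanges $\rho_\lm$ with $\rho_{\lm'}$, where $\lm'$ is the transposed diagram. The braids in $D_{k+1}(n)$ lie in the Burau kernel and thus have exponent sum zero. Their images in $H_n$ are therefore fixed by $\varphi$, and they act trivially in $\rho_{\lm'}$ as well.
\end{proof}

\begin{remark}
The Burau kernel is essential. All pure braids have depth at least one, but lemma \ref{add} gains nothing when $b=1$. Depth two is the first value at which a fold gains more than the common strand loses.
\end{remark}

\section{Small representations and closed braids}\label{S4}

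Both remaining theorems use the following observation. If a group acts trivially on all composition factors of a finite-dimensional representation, its image is unipotent, hence nilpotent. So if the group contains a non-abelian free group, the representation is unfaithful.

\begin{proof}[Proof of theorem \ref{LK}]
It suffices to treat a transcendental complex number $q$. We use three published results.
\begin{enumerate}
\item[i)] At $t=-q^{-1}$ the Lawrence--Krammer representation has $\rho_{(n-2,2)}$ as a quotient, up to normalization \cite{Lawrence,BigLK}.
\item[ii)] For $n\ge7$, an irreducible complex representation of $B_n$ of dimension less than $n$ is a character, or a character times a composition factor of a specialized Burau representation \cite{Formanek}.
\item[iii)] For $n\ge9$, an irreducible complex representation of $B_n$ of dimension $n$ is a character times a specialization of the standard representation \cite{Sysoeva}. In the latter, $\sg_i$ acts by a monomial matrix lying over the transposition $(i,i+1)$.
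\end{enumerate}

Let $N=D_3(n)\cap[F_n,F_n]$. It is normal in $F_n$ and contains $w_2$, so it is free and non-abelian. By the proof of theorem \ref{main}, it acts trivially on the quotient in i). The other composition factors have total dimension
\[
\binom n2-\frac{n(n-3)}2=n,
\]
so they are among those in ii) and iii). The group $N$ acts trivially in case ii), since it lies in the Burau kernel and in the commutator subgroup. It acts trivially in case iii), since there pure braids act diagonally and $N\subset[P_n,P_n]$. The observation above finishes the proof.
\end{proof}

For theorem \ref{dim} we need to know that the diagrams not covered by theorem \ref{main} give large representations.

\begin{lemma}\label{large}
Let $k\geq1$ and $n>4k$. If the first row and the first column of $\lm$ both have fewer than $n-k$ boxes, then $\dim\rho_\lm\ge2^{k+1}$.
\end{lemma}

\begin{proof}
Let $d_s$ be the number of boxes $(i,j)$ of $\lm$ with $i+j-1=s$, and let $h$ be the largest $s$ with $d_s>0$. Number these antidiagonals one after another, in any order within each. The result is always a standard tableau. Therefore
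\[
\dim\rho_\lm\ \ge\ \prod_{s=1}^h d_s!\ \ge\ \prod_{s=1}^h2^{d_s-1}\ =\ 2^{n-h}.
\]

Take a box $(i,j)$ with $i+j-1=h$. If $i=1$ or $j=1$, then $h\le n-k-1$ by assumption. Otherwise $(i-2)(j-2)\ge0$ gives $n\ge ij\ge2h-2$. Then $n-h\ge n/2-1>2k-1$, so again $n-h\ge k+1$.
\end{proof}

\begin{proof}[Proof of theorem \ref{dim}]
We may assume the field algebraically closed. Dividing the images of the generators by an eigenvalue, we obtain a representation of $H_n$ at some value $q\ne0$. It agrees with $\rho$ on $[B_n,B_n]$, so it is faithful on this subgroup.

We first exclude roots of unity. Suppose that $q\ne-1$ is a root of unity, or that $q=-1$ and the characteristic is positive. Then $\sg_1$ acts with some finite order $e$, and the non-trivial braid $[\sg_1^e,\sg_2]$ acts trivially, a contradiction.

Suppose next that $q=-1$ in characteristic zero. The simple $H_4$-modules are then indexed by the $2$-regular partitions of $4$ \cite{DJ}, so there are two of them. They are the trivial module and the module
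\[
\sg_1,\sg_3\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\sg_2\mapsto\begin{pmatrix}1&0\\-1&1\end{pmatrix}.
\]
The normal closure of $\sg_1\sg_3^{-1}$ in $B_4$ acts trivially on both. This subgroup is free of rank two and lies in $[B_n,B_n]$, so our observation gives a contradiction.

Hence $q$ is not a root of unity. Then the specialized algebra is semisimple, and its simple modules are the specialized Specht modules. Put $k=\lceil n/4\rceil-1$, so that $k\ge1$ and $n>4k$. If $\dim\rho<2^{k+1}$, lemma \ref{large} shows that every summand has a first row or column with at least $n-k$ boxes. The non-trivial braid $w_k$ acts trivially on these Specht modules over $R$, hence after specialization. It has exponent sum zero, so it lies in $[B_n,B_n]$. This contradicts faithfulness.
\end{proof}

Finally, the braids can be inserted into links, in the manner of \cite{Stanford,Stoimenow}. Recall that the Kauffman bracket of a closed $n$-braid in the solid torus is a polynomial of degree $n$ in the core curve $z$.

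\begin{corollary}\label{links}
Let $k,d\geq1$, $n>4k$ and $\beta\in B_n$. There are infinitely many distinct links in $S^3$ with $n$-braid representatives $\beta'$ such that
\begin{enumerate}
\item[i)] the closures of $\beta$ and $\beta'$ have the same Vassiliev invariants of degree less than $d$, and
\item[ii)] their brackets in the solid torus differ by a polynomial of degree at most $n-2k-2$ in $z$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $N$ be the intersection of $D_{k+1}(n)$ with the $d$-th term of the lower central series of $P_n$. It is normal in $B_n$. It is not central, since $D_{k+1}(n)$ contains a non-abelian free group of pure braids. Ito \cite{Ito} proved that the closures of the braids in any coset of a non-central normal subgroup form infinitely many links. So take $\beta'\in\beta N$.

Property i) is Stanford's theorem \cite{Stanford}. For ii), expand the bracket in the Chebyshev polynomials of $z$. The coefficient of the polynomial of degree $n-2j$ is the character of $\rho_{(n-j,j)}$, up to a factor depending only on the exponent sum. These coefficients agree for $\beta$ and $\beta'$ when $j\le k$.
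\end{proof}

\begin{remark}
Ren \cite{Ren} recently found a knot in the solid torus whose bracket loses its expected leading term. For closed braids the leading term cannot vanish. Corollary \ref{links} shows that, even so, the coefficients in about the upper half of the degrees fail to distinguish infinitely many links.
\end{remark}

\section{Loose ends}\label{S5}

We close with the cases that the construction leaves open. The first concerns few strands.

\begin{question}
Is $\rho_{(n-2,2)}$ faithful for $5\le n\le8$?
\end{question}

For $n=5$ this is the restriction of $\rho_{(3,3)}$, from which Jones \cite{Jones} obtained a representation of the mapping class group of genus two.

The constant $3/4$ comes entirely from the braid that we fold. By the proof of proposition \ref{depth}, a non-trivial element of $F_r$ of depth $d\geq 2$ yields non-trivial braids of depth $k(d-1)+1$ on $k(r-1)+1$ strands. So folding preserves the ratio $(d-1)/(r-1)$, which is $1/4$ for $g$.

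\begin{question}
Is there a non-trivial braid in $D_d(r)$ with $(d-1)/(r-1)>1/4$? Can this ratio reach $1/2$?
\end{question}

A ratio of $1/2$ would make the Temperley--Lieb representation of $B_r$ unfaithful.

Our braids also act trivially on all hooks, including those whose row and column are both short of $3n/4$. For the neighbouring diagrams the count in lemma \ref{add} gives nothing.

\begin{question}
Is the representation given by $(a,2,1^b)$ unfaithful when $a$ and $b$ are large and comparable?
\end{question}

Lemma \ref{add} depends on the fact that one strand carries weight at most one. For the $(N+1)$-dimensional module of $U_q(sl_2)$ a strand can carry weight $N$. A fold would then gain only if one started with a braid of depth $N+1$.

\begin{question}
For fixed $N\geq2$ and $k\geq2$, does $B_n$ act unfaithfully, for large $n$, on the weight space $k$ steps below the top in the $n$-th tensor power of this module?
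\end{question}

\begin{thebibliography}{99}
\bibitem{Big5} S.~Bigelow, \emph{The Burau representation is not faithful for $n=5$}, Geom. Topol. 3 (1999), 397--404.
\bibitem{BigLin} S.~Bigelow, \emph{Braid groups are linear}, J. Amer. Math. Soc. 14 (2001), 471--486.
\bibitem{BigLK} S.~Bigelow, \emph{The Lawrence--Krammer representation}, Proc. Sympos. Pure Math. 71 (2003), 51--68.
\bibitem{BigHecke} S.~Bigelow, \emph{Braid groups and Iwahori--Hecke algebras}, Proc. Sympos. Pure Math. 74 (2006), 285--299.
\bibitem{Birman} J.~S.~Birman, \emph{Braids, links, and mapping class groups}, Ann. of Math. Studies 82, Princeton, 1974.
\bibitem{BB} J.~S.~Birman and T.~E.~Brendle, \emph{Braids: a survey}, Handbook of Knot Theory, Elsevier, 2005, 19--103.
\bibitem{CL} D.~Cooper and D.~D.~Long, \emph{A presentation for the image of Burau(4)$\otimes Z_2$}, Invent. Math. 127 (1997), 535--570.
\bibitem{DJ} R.~Dipper and G.~James, \emph{Representations of Hecke algebras of general linear groups}, Proc. London Math. Soc. 52 (1986), 20--52.
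\bibitem{Formanek} E.~Formanek, \emph{Braid group representations of low degree}, Proc. London Math. Soc. 73 (1996), 279--322.
\bibitem{Ito} T.~Ito, \emph{A kernel of a braid group representation yields a knot with trivial knot polynomials}, Proc. Amer. Math. Soc. 143 (2015).
\bibitem{Jones} V.~F.~R.~Jones, \emph{Hecke algebra representations of braid groups and link polynomials}, Ann. of Math. 126 (1987), 335--388.
\bibitem{Krammer} D.~Krammer, \emph{Braid groups are linear}, Ann. of Math. 155 (2002), 131--156.
\bibitem{Lawrence} R.~J.~Lawrence, \emph{Homological representations of the Hecke algebra}, Comm. Math. Phys. 135 (1990), 141--191.
\bibitem{Long} D.~D.~Long, \emph{A note on the normal subgroups of mapping class groups}, Math. Proc. Cambridge Philos. Soc. 99 (1986), 79--87.
\bibitem{LP} D.~D.~Long and M.~Paton, \emph{The Burau representation is not faithful for $n\ge6$}, Topology 32 (1993), 439--447.
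\bibitem{Mathas} A.~Mathas, \emph{Iwahori--Hecke algebras and Schur algebras of the symmetric group}, Univ. Lecture Series 15, Amer. Math. Soc., 1999.
\bibitem{Moody} J.~A.~Moody, \emph{The Burau representation of the braid group $B_n$ is unfaithful for large $n$}, Bull. Amer. Math. Soc. 25 (1991), 379--384.
\bibitem{Ren} Q.~Ren, \emph{A counterexample to the wrapping number conjecture}, arXiv:2609.11084.
\bibitem{Stanford} T.~Stanford, \emph{Braid commutators and Vassiliev invariants}, Pacific J. Math. 174 (1996), 269--276.
\bibitem{Stoimenow} A.~Stoimenow, \emph{Vassiliev invariants and rational knots of unknotting number one}, Topology 42 (2003), 227--241.
\bibitem{Sysoeva} I.~Sysoeva, \emph{Dimension $n$ representations of the braid group on $n$ strings}, J. Algebra 243 (2001), 518--538.
\end{thebibliography}

\end{document}
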